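\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16.8cm,textheight=23.2cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

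\begin{document}

\title{Horizontal moments of Kloosterman sums in very short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L05, 11N36, 11N37, 11N25, 11T23}
\keywords{Kloosterman sums, moments, short intervals, sieve weights}

\begin{abstract}
Let $\kl(1,n)$ be the normalized Kloosterman sum. Xi, and also Jiang and Lau, proved that the mean of $|\kl(1,n)|$ over $n\le X$ has order $(\log X)^{\frac{8}{3\pi}-1}$. We prove that
\[
\sum_{x<n\le x+h}|\kl(1,n)|\asymp h(\log X)^{\frac{8}{3\pi}-1}
\]
for almost all $x\in[X,2X]$ as soon as $h\ge(\log X)^{\delta_1}$, where $\delta_1=1-\frac{8}{3\pi}(\frac73-\log4)=0.1961\ldots$, and that this exponent is best possible. We find the corresponding threshold for every positive moment, and a Gaussian transition across it. The same order of magnitude is obtained in every interval of length $X^{0.455}$.
\end{abstract}

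\maketitle

\section{Introduction and main results}

\subsection{Background and main results}
For integers $a$ and $n\ge1$, put
\[
\kl(a,n)=\frac1{\sqrt n}\sum_{\substack{u\bmod n\\(u,n)=1}}\ue\Big(\frac{au+\overline u}{n}\Big),\qquad \ue(t)=\exp(2\pi it).
\]
At a large prime modulus, Katz \cite{Ka88} showed that these numbers follow the Sato--Tate law as $a$ varies. When $a$ is fixed and the modulus varies, even their average size was determined only recently. Improving on the upper and lower bounds of Fouvry and Michel \cite{FM03}, Xi \cite{Xi26} and Jiang and Lau \cite{JL26} proved that
\begin{equation}\label{eq:long}
\sum_{n\le X}|\kl(1,n)|^\nu\asymp X(\log X)^{c(\nu)-1}
\end{equation}
for each fixed $\nu>0$, where
\[
c(\nu)=\frac2\pi\int_0^\pi|2\cos\theta|^\nu\sin^2\theta\,\ud\theta=\frac{\Gamma(\nu+1)}{\Gamma(\frac\nu2+1)\Gamma(\frac\nu2+2)}.
\]
The case $\nu=1$, in which $c(1)=8/(3\pi)$, is the main theorem of \cite{Xi26}. Jiang and Lau also proved the expected upper bound in all intervals of length $X^\varepsilon$. The lower bounds in both papers concern intervals of length comparable to $X$.

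We ask how short an interval can be if \eqref{eq:long} is to persist on it. For almost all intervals we give the exact answer. Throughout, $h=h(X)$ is a positive integer, and \emph{almost all} $x$ means all but $o(X)$ integers $x\in[X,2X]$.

\begin{theorem}\label{thm:main}
Let $\delta_1=1-\frac{8}{3\pi}(\frac73-\log4)=0.1961\ldots$. If $(\log X)^{\delta_1}\le h\le X$, then
\[
\sum_{x<n\le x+h}|\kl(1,n)|\asymp h(\log X)^{\frac8{3\pi}-1}
\]
for almost all $x$, with absolute implied constants. If $h\le(\log X)^{\delta_1-\varepsilon}$ for a fixed $\varepsilon>0$, then the sum is $o(h(\log X)^{\frac8{3\pi}-1})$ for almost all $x$.
\end{theorem}

This is a special case of a statement covering every moment and every length. Fix an integer $a\ne0$ and write
\[
\fS_\nu(x,h)=\sum_{x<n\le x+h}|\kl(a,n)|^\nu,\qquad \delta(\nu)=\nu c'(\nu)-c(\nu)+1.
\]
Since $\delta(0)=0$ and $\delta'(\nu)=\nu c''(\nu)$, the function $\delta$ increases from $0$ to $\infty$. Logarithmic differentiation of the Gamma quotient gives $\delta(1)=\delta_1$ and $\delta(2)=1/2$. Let $\Phi$ be the standard normal distribution function.

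\begin{theorem}\label{thm:general}
Fix $a\neq0$ and $\nu>0$. There are constants $\kappa_2>\kappa_1>0$, depending only on $a$ and $\nu$, with the following property. For $1\le h\le X$ put
\[
\xi=\frac{\log h-\delta(\nu)\log\log X}{\nu\sqrt{c''(\nu)\log\log X}}.
\]
Then, for almost all $x$,
\[
\kappa_1\Phi(\xi)-o(1)\le\frac{\fS_\nu(x,h)}{h(\log X)^{c(\nu)-1}}\le\kappa_2\Phi(\xi)+o(1).
\]
In particular, $\fS_\nu(x,h)\asymp h(\log X)^{c(\nu)-1}$ holds for almost all $x$ if and only if $\xi$ is bounded below as $X\to\infty$.
\end{theorem}

Below the threshold, the size of a short sum is governed by its largest term.

\begin{corollary}\label{cor:max}
Fix $a\ne0$ and $\nu>\sigma>0$, and let $h=\lceil(\log X)^{\delta(\sigma)}\rceil$. For almost all $x$,
\[
\max_{x<n\le x+h}|\kl(a,n)|=(\log X)^{c'(\sigma)+o(1)},\qquad
\fS_\nu(x,h)=(\log X)^{\nu c'(\sigma)+o(1)}.
\]
\end{corollary}

For instance, the largest Kloosterman sum in a typical interval of length $\sqrt{\log X}$ has size $(\log X)^{1/4+o(1)}$. This is a local counterpart of the count of large values in \cite{JL26}.

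Our construction also applies to individual intervals, including some that are shorter than $\sqrt X$.

\begin{theorem}\label{thm:all}
Fix $a\ne0$, $\nu>0$ and $\vartheta>3/(4\sqrt{\ue})=0.4548\ldots$. For all large $X$ and $X^\vartheta\le h\le X$,
\[
\fS_\nu(X,h)\asymp h(\log X)^{c(\nu)-1}.
\]
\end{theorem}

The upper bound in Theorem \ref{thm:all} is due to Jiang and Lau. Taking $h=X$ and summing dyadically recovers \eqref{eq:long}. All these results are unconditional. They give orders of magnitude, and we do not prove the asymptotic formula suggested in \cite[\S6.3]{Xi26}.

For multiplicative functions, averages over almost all very short intervals are understood through the work of Matom\"aki and Radziwi\l\l\ \cite{MR16}, extended to divisor-bounded functions by Mangerel \cite{Man23}. The closest precedent for Theorem \ref{thm:general} is due to Sun \cite{Su24}, who found the threshold $(\log X)^{k\log k-k+1}$ and a Gaussian transition for the $k$-fold divisor function. These proofs factorize Dirichlet polynomials. Kloosterman sums are only twisted multiplicative, so we proceed differently.

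\subsection{Sketch of the proof}
We write $|\kl(a,n)|^\nu=A(n)B(n)C(n)$, where the three factors come from the small, medium and large primes dividing $n$. The product $AB$ follows a random model, and a central limit theorem for $\log B$ produces both $\delta(\nu)$ and $\Phi(\xi)$. We truncate $B$ at two nearby heights, in the way that Sun \cite{Su24} truncates the number of prime factors.

The distribution of $C$ is not known. We construct divisor sums $C^-\le C\le C^+$, with Kloosterman sums among their coefficients, whose means have the same order and whose shifted correlations can be evaluated asymptotically. A variance computation then proves Theorem \ref{thm:general}. Variances of sieve weights were used in this way for almost primes by Friedlander \cite{Fr82} and Matom\"aki \cite{Mat22}.

The main difficulty is the minorant. As in \cite{Mi95,Xi26}, we subtract the moduli having a large prime factor at which the Kloosterman sum is small. In a variance two such primes occur together, and completion of sums then requires them to be below $X^{1/3}$. So the minorant must also discard every $n$ with a larger prime factor. We do this by comparing a divisor near $\sqrt X$ with its complementary divisor, a device from the study of friable integers \cite{Ba84,Ha99}. It removes the prime factors above $X^{1/(2\sqrt\ue)+\varepsilon}$, and $1/(2\sqrt\ue)<1/3$. The divisors slightly exceed $\sqrt X$, and we handle them with the bound of Duke, Friedlander and Iwaniec \cite{DFI97} for Kloosterman fractions.

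\subsection*{Notation}
The letters $p,q$ denote primes. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, and call $n$ \emph{$v$-friable} if $P^+(n)\le v$. As usual, $\tau(n)$ counts divisors and $\omega(n)$ counts distinct prime factors. We put $P(u,v)=\prod_{u<p\le v}p$, and $m\sim M$ means $M\le m<2M$. The numbers $a,\nu$ are fixed, and $c,c',c'',\delta$ are evaluated at $\nu$. Implied constants may depend on all fixed parameters unless they are called absolute. Set
\[
L=\log\log X,\qquad w=\exp(L^2),\qquad y=X^{1/L^2},\qquad \cM=(\log X)^{c-1}.
\]
A quantity is \emph{negligible}, and is denoted by $\cE$, if it is $O((\log X)^{-N})$ for every fixed $N$.

\section{Basics on Kloosterman sums, sieves and exponential sums}

The Chinese remainder theorem gives
\begin{equation}\label{eq:twisted}
\kl(a,n)=\prod_{p^j\parallel n}\kl\big(a\overline{(n/p^j)}^2,p^j\big).
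\end{equation}
By Weil's bound and the classical evaluation at prime powers \cite[Chapters 11 and 12]{IK04}, there is $K=K(\nu)\ge2$ such that $|\kl(b,p^j)|^\nu\le K$ for all $b,p,j$. Write $\kl(b,p)=2\cos\theta_p(b)$ with $\theta_p(b)\in[0,\pi]$. Put $\sym_k\theta=\sin((k+1)\theta)/\sin\theta$ and $\ud\mu_{\rm ST}=\frac2\pi\sin^2\theta\,\ud\theta$. The following form of Katz's theorem is standard.

\begin{lemma}\label{lm:Katz}
For $p\nmid2a$, $k\ge1$ and $b\in\Z$,
\[
\Big|\sum_{u\in\F_p^\times}\sym_k(\theta_p(a\overline u^2))\ue\Big(\frac{bu}p\Big)\Big|\le2(k+1)\sqrt p.
\]
Consequently, for every fixed function $g$ of bounded variation on $[0,\pi]$,
\[
\frac1{p-1}\sum_{u\in\F_p^\times}g(\theta_p(a\overline u^2))=\int g\,\ud\mu_{\rm ST}+O(p^{-1/4}).
\]
\end{lemma}

\begin{proof}
By \cite{Ka88}, the normalized Kloosterman sheaf is lisse and pure of weight $0$ on $\mathbb G_m$. It has geometric monodromy group $\mathrm{SL}_2$, is tame at $0$, and has breaks $1/2$ at $\infty$. Pull it back by $u\mapsto au^{-2}$, take the $k$-th symmetric power, and twist by the additive character. The result is geometrically irreducible of rank $k+1\ge2$, with breaks at most $1$ at $0$ and $\infty$. Deligne's theorem and the Euler--Poincar\'e formula give the first bound. The Erd\H os--Tur\'an inequality for $\mu_{\rm ST}$ \cite{Ni91} then bounds the discrepancy of the angles by $O(p^{-1/4})$, and partial summation gives the second assertion.
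\end{proof}

We use the fundamental lemma of the sieve \cite[Lemma 6.8]{FI10} in this form.

\begin{lemma}\label{lm:sieve}
Let $\cP$ be a set of primes not exceeding $v\ge 2$, and let $s\ge20$. There are coefficients $|\lambda^\pm_\ell|\le1$, supported on squarefree $\ell\le v^s$ composed of primes of $\cP$, such that $\Lambda^\pm(n)=\sum_{\ell\mid n}\lambda_\ell^\pm$ satisfy
\[
\Lambda^-(n)\le\one_{p\nmid n\ \text{for all }p\in\cP}\le\Lambda^+(n),\qquad
\sum_\ell\frac{\lambda^\pm_\ell}\ell=(1+O(\ue^{-s}))\prod_{p\in\cP}\Big(1-\frac1p\Big).
\]
The implied constant is absolute.
\end{lemma}

The next two lemmas are \cite[Theorem 2]{DFI97} and a case of \cite[Theorem 1]{RS06}. The second is needed only to reach the short intervals of Theorem \ref{thm:all}.

\begin{lemma}\label{lm:DFI}
For every integer $b\neq0$, all complex coefficients, and every $\varepsilon>0$,
\[
\sum_{\substack{m\sim M,\ n\sim N\\(m,n)=1}}\alpha_m\beta_n\ue\Big(\frac{b\overline m}n\Big)\ll_\varepsilon\|\alpha\|_2\|\beta\|_2(|b|+MN)^{3/8}(M+N)^{11/48+\varepsilon}.
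\]
\end{lemma}

\begin{lemma}\label{lm:RS}
For $F>1$, $|\alpha_{m,r_1}|\le1$, $|\beta_{r_2}|\le1$ and every $\varepsilon>0$,
\begin{multline*}
\sum_{m\sim M}\sum_{r_1\sim N_1}\sum_{r_2\sim N_2}\alpha_{m,r_1}\beta_{r_2}\ue\Big(F\frac{mN_1N_2}{Mr_1r_2}\Big)\\
\ll_\varepsilon(MN_1N_2)^{1+\varepsilon}\Big\{\Big(\frac F{MN_1N_2^2}\Big)^{1/4}+(MN_1)^{-1/4}+N_2^{-1/2}+F^{-1/2}\Big\}.
\end{multline*}
\end{lemma}

Finally, any fixed power of $\tau(n)$ has mean at most $(\log X)^{O(1)}$ on a subinterval of $[X/4,5X]$ of length at least $X^{1/3}$. This follows from Shiu's theorem \cite{Sh80}.

\section{A random model}

Let $\Pb$ and $\E$ denote probability and expectation for the Haar measure on $\widehat\Z=\prod_p\Z_p$. If the $p$-component of $n$ is $p^ju$ with $u$ a unit, put
\[
f_p(n)=|\kl(a\overline u^2,p^j)|^\nu.
\]
Thus $0\le f_p\le K$, and $f_p(n)=1$ when $p\nmid n$. For positive integers $n$, \eqref{eq:twisted} says that $|\kl(a,n)|^\nu=A(n)B(n)C(n)$, where
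\[
A=\prod_{p\le w}f_p,\qquad B=\prod_{w<p\le y}f_p,\qquad C=\prod_{p>y}f_p.
\]
We regard $A$ and $B$ also as functions on $\widehat\Z$. We have $\E f_p\ge1/2$, and Lemma \ref{lm:Katz} gives
\begin{equation}\label{eq:local}
\begin{aligned}
\E f_p&=1+\frac{c-1}p+O(p^{-5/4}),&\E[f_p\log f_p]&=\frac{\nu c'}p+O(p^{-5/4}),\\
\E[f_p\log^2f_p]&=\frac{\nu^2c''}p+O(p^{-5/4}),\qquad&\E[f_p|\log f_p|^3]&\ll\frac1p.
\end{aligned}
\end{equation}
By independence,
\begin{equation}\label{eq:AB}
\E A\,\E B\asymp(\log y)^{c-1},\qquad \E A^2\ll L^{O(1)},\qquad\E B\ll\cM L^{O(1)}.
\end{equation}

Let $n_y$ be the largest $y$-friable divisor of $n$. Then $A$ and $B$ are at most $\tau(n_y)^{O(1)}$. We shall often use the fact that every fixed power of $\prod_{p\le X}(v_p(n)+1)$ has expectation at most $(\log X)^{O(1)}$.

\begin{lemma}\label{lm:CLT}
Uniformly for $T>0$,
\[
\E[B\one_{B\le T}]=\Big\{\Phi\Big(\frac{\log T-\nu c'L}{\nu\sqrt{c''L}}\Big)+o(1)\Big\}\E B.
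\]
\end{lemma}

\begin{proof}
Under the probability measure $B\,\ud\Pb/\E B$, the variables $\log f_p$ with $w<p\le y$ are independent. We have $\sum_{w<p\le y}1/p=L+O(\log L)$. By \eqref{eq:local}, their sum $\log B$ has mean $\nu c'L+O(\log L)$ and variance $\nu^2c''L+O(\log L)$, and their third absolute central moments add up to $O(L)$. Now apply the Berry--Esseen theorem.
\end{proof}

Put $\pi_p(n)=*$ if $p\nmid n$, and let $\pi_p(n)\in p\Z_p$ be the $p$-component of $n$ otherwise. A function is \emph{local} at a finite set of primes if it is a measurable function of the corresponding $\pi_p(n)$.

\begin{lemma}\label{lm:decouple}
If a real function $U$ is local at a set of primes exceeding $w$, and $1\le k\le w$, then
\[
\E[U(n)U(n+k)]=(\E U)^2+O\big(w^{-1/2}(\E U^4)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
A prime $p>w$ cannot divide both $n$ and $n+k$. Hence the law of the pair $(\pi_p(n),\pi_p(n+k))$ differs from the product of its marginals by $O(p^{-2})$ in total variation. Taking products over $p$, we obtain two measures $\mu_1,\mu_2$ at distance $O(1/w)$. The integrals of $U\otimes U$ against them are $\E[U(n)U(n+k)]$ and $(\E U)^2$. By Cauchy's inequality, the square of the difference is at most
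\[
\|\mu_1-\mu_2\|\int U^2\otimes U^2\,\ud(\mu_1+\mu_2)\ll w^{-1}\E U^4.\qedhere
\]
\end{proof}

The small primes do cause correlations, but these disappear on average over the shifts.

\begin{lemma}\label{lm:small}
Uniformly for $h\ge(\log X)^{\delta/2}$,
\[
\E\Big(\frac1h\sum_{j=1}^hA(n+j)\Big)^2=(1+o(1))(\E A)^2.
\]
\end{lemma}

\begin{proof}
For squarefree $d$, put $\widetilde f_d=\prod_{p\mid d}(f_p/\E f_p-1)$, so that $A/\E A=\sum_{d\mid P(1,w)}\widetilde f_d$. Any translates of $\widetilde f_d$ and $\widetilde f_{d'}$ are orthogonal when $d\ne d'$. The left side is therefore
\[
(\E A)^2\sum_{d\mid P(1,w)}J_d(h),\qquad J_d(h)=\E\Big(\frac1h\sum_{j=1}^h\widetilde f_d(n+j)\Big)^2,
\]
and $J_1(h)=1$. Since $\widetilde f_p(n)\ll\one_{p\mid n}+1/p$, we have $\E|\widetilde f_p(n)\widetilde f_p(n+k)|\ll(k,p)/p^2$. Using $\sum_{1\le k\le h}(k,d)\le h\tau(d)$, we find
\[
J_d(h)\ll\tau(d)^{O(1)}\Big(\frac1{hd}+\frac1{d^2}\Big).
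\]
So the terms $d>d_0$ contribute $O(L^{O(1)}/h+d_0^{-1/2})$. For fixed $d>1$, the function $\widetilde f_d$ has mean zero. Its Fourier expansion on $\widehat\Z$ gives
\[
J_d(h)=\sum_{0\ne\alpha\in\mathbb Q/\Z}|b_\alpha|^2\Big|\frac1h\sum_{j=1}^h\ue(j\alpha)\Big|^2,\qquad\sum_\alpha|b_\alpha|^2<\infty,
\]
which tends to $0$ by dominated convergence. Let $X\to\infty$ and then $d_0\to\infty$.
\end{proof}

\section{Lower bound weights}\label{sec:lower}

Fix $\vartheta$ and $\beta$ with
\[
\frac3{4\sqrt\ue}<\vartheta<\frac12,\qquad\frac1{2\sqrt\ue}<\beta<\frac{2\vartheta}3.
\]
For Theorem \ref{thm:general}, any such pair will do. Next fix $\gamma>0$, sufficiently small in terms of $\vartheta$ and $\beta$. In particular we require
\[
\rho:=1-2\log\frac{1/2+\gamma}\beta>0.
\]
Then fix $s\ge20$, large in terms of $\rho$, and $0<\eta\le\gamma/(10s)$, small in terms of $\gamma$ and $\rho$. Put
\[
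z=X^\eta,\quad Y=X^\beta,\quad I=[X^{1/2-\gamma},X^{1/2+\gamma}],\quad I'=[X^{1/2-\gamma}z^3,X^{1/2+\gamma}z^{-3}],\quad M_0=2^{1+2/\eta}.
\]
Let $\cR$ be the set of positive integers with no prime factor at most $z$.

Finally let $\phi(\theta)=2(\sin\theta)^{2J}$, where the integer $J$ is so large that
\[
M_0\log(\beta/\eta)\int\phi\,\ud\mu_{\rm ST}\le\frac12.
\]
There is $\varepsilon_0\in(0,1)$ such that $\phi(\theta)\ge1$ whenever $|2\cos\theta|\le\varepsilon_0$. For a prime $q>z$, put $\phi_q(u)=\phi(\theta_q(a\overline u^2))$ if $q\nmid u$, and $\phi_q(u)=1$ if $q\mid u$. Since $\phi$ is a finite linear combination of the $\sym_k$, Lemma \ref{lm:Katz} gives
\begin{equation}\label{eq:phi}
\frac1q\sum_{u\bmod q}\phi_q(u)\ue\Big(\frac{bu}q\Big)=\one_{q\mid b}\int\phi\,\ud\mu_{\rm ST}+O(q^{-1/2}).
\end{equation}

The primes above $z$ enter through four non-negative functions:
\begin{align*}
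\psi_0(n)&=1,&\psi_1(n)&=2\,\#\{r\mid n:\ r\in\cR\cap I',\ P^+(r)\le Y\},\\
\psi_2(n)&=\#\{r\mid n:\ r\in\cR\cap I\},&\psi_3(n)&=\sum_{\substack{z<q\le Y,\ q\mid n}}\phi_q(n/q).
\end{align*}
A positive integer $n\le X^2$ has at most $2/\eta$ prime factors above $z$, counted with multiplicity. For such $n$, all $\psi_i(n)$ are $O(1)$, and $\psi_1(n)\le M_0$.

\begin{definition}\label{def:admissible}
A real function on $\widehat\Z$ is admissible if it has the form
\[
U=\sum_{i=0}^3\psi_i\sum_{\substack{d\mid P(y,z),\ d\le z^{2s+4}}}u_{i,d},
\]
where $u_{i,d}$ is periodic modulo $d^2$, vanishes off the multiples of $d$, and is $\ll\tau(d)^{O(1)}$.
\end{definition}

An admissible $U$ is local at the primes in $(y,X]$. It satisfies $\E U^4\ll(\log X)^{O(1)}$, and $U(n)\ll\tau(n)^{O(1)}$ for positive integers $n$.

\begin{proposition}\label{prop:lower}
There is an admissible $C^-$ with $\E C^-\asymp L^{2(c-1)}$ such that $C^-(n)\le C(n)$ for all integers $n\in[X/4,5X]$ with $n_y\le z$.
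\end{proposition}

We first compute the means of the $\psi_i$. Put $V=\prod_{p\le z}(1-1/p)$ and $Z=2\gamma V\log X$, so that $Z\asymp\gamma/\eta$ with absolute constants.

\begin{lemma}\label{lm:psi}
For large $X$ we have, with absolute implied constants,
\[
\E\psi_2=Z+O(1),\qquad(1+\rho)Z-O(1)\le\E\psi_1\le2Z+O(1),\qquad M_0\E\psi_3\le1.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:rough}
\sum_{r\le t,\ r\in\cR}\frac1r=V\log t+O(1)\qquad(t\ge1).
\end{equation}
Indeed, both terms are $O(1)$ for $t\le z^{40}$. For larger $t$, Lemma \ref{lm:sieve} with level $t^{1/2}$ gives
\[
\#(\cR\cap[1,t])=tV\big(1+O(t^{-1/(2\log z)})\big)+O(t^{1/2}),
\]
and \eqref{eq:rough} follows by partial summation. This evaluates $\E\psi_2$, and clearly $\psi_1\le2\psi_2$. Removing the $r$ that have a prime factor above $Y$, we also get
\[
\tfrac12\E\psi_1\ge Z-O(1)-\sum_{Y<p\le X^{1/2+\gamma}}\frac{Z+O(1)}p=\frac{1+\rho}2Z-O(1).
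\]
The last assertion follows from \eqref{eq:phi} with $b=0$ and the choice of $J$.
\end{proof}

The following weights serve for both the minorant and the majorant. For $y<p\le z$, let $g_p^\pm(n)=0$ if $p\nmid n$, and $g_p^\pm(n)=f_p(n)$ if $p\parallel n$. If $p^2\mid n$, let $g_p^-(n)=0$ and $g_p^+(n)=K$. For $d\mid P(y,z)$ put $g_d^\pm=\prod_{p\mid d}g_p^\pm$, which is periodic modulo $d^2$. By Lemma \ref{lm:Katz}, $\E g_p^\pm=c/p+O(p^{-5/4})$. We claim that
\begin{equation}\label{eq:gsum}
\sum_{d\mid P(y,z),\ d\le z}\E g_d^\pm\asymp\Big(\frac{\log z}{\log y}\Big)^c\asymp L^{2c}.
\end{equation}
The upper bound comes from the Euler product. For the lower bound, give each $d\mid P(y,z^{1/j})$ the weight $\E g_d^\pm$, where $j=3c+1$. The weighted mean of $\log d$ is at most $(c/j+o(1))\log z$. So the $d\le z$ carry at least half of the total weight, and \eqref{eq:gsum} follows.

For $d\mid P(y,z)$, put $t(d)=z$ if $d\le z$, and $t(d)=P^+(d)$ otherwise. Let $\Lambda_d^\pm$ be the sieves of Lemma \ref{lm:sieve}, with $v=z$, for the primes in $(y,t(d)]$ that do not divide $d$. For $d\le z^2$,
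\begin{equation}\label{eq:Vd}
\E\Lambda_d^\pm=(1+O(\ue^{-s}))V_d,\qquad V_d=\prod_{\substack{y<p\le t(d),\ p\nmid d}}\Big(1-\frac1p\Big)\asymp\frac{\log y}{\log t(d)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Define
\[
C^-=\frac{\varepsilon_0^{2\nu/\eta}}{M_0}\sum_{d\mid P(y,z),\ d\le z}g_d^-\big\{\Lambda_d^-\psi_1-\Lambda_d^+(\psi_2+M_0\psi_3)\big\}.
\]
Expanding the sieves shows that $C^-$ is admissible, and involves only indices up to $z^{s+1}$ in Definition \ref{def:admissible}.

Let $n$ be as in the proposition, and put $d_0=(n,P(y,z))$. For $d\mid d_0$ with $d\le z$, the expression in braces is at most $\one_{d=d_0}(\psi_1-\psi_2-M_0\psi_3)$. Hence
\begin{equation}\label{eq:pointwise}
C^-(n)\le\frac{\varepsilon_0^{2\nu/\eta}}{M_0}\one_{d_0\le z}\,g_{d_0}^-(n)\big(\psi_1(n)-\psi_2(n)-M_0\psi_3(n)\big).
\end{equation}
We may assume that the right side is positive. Then $n=n_yd_0m$, with $m\in\cR$ and $X/(4z^2)\le m\le5X$.

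Suppose that $P^+(m)>Y$. If $r$ is counted by $\psi_1(n)$, then both $r$ and $m/r$ lie in $\cR\cap I$. The first is $Y$-friable and the second is not, so all the divisors obtained in this way are distinct. This gives $\psi_1(n)\le\psi_2(n)$, a contradiction.

Thus $m$ is $Y$-friable. Since $\psi_1(n)\le M_0$, we also have $\psi_3(n)<1$. Every prime $q\mid m$ therefore satisfies $q\parallel n$ and $f_q(n)>\varepsilon_0^\nu$. It follows that $C(n)\ge\varepsilon_0^{2\nu/\eta}g^-_{d_0}(n)$, which is at least $C^-(n)$ by \eqref{eq:pointwise}.

It remains to compute the mean. The functions $g_d^-$, $\Lambda_d^\pm$ and $\psi_i$ depend on disjoint sets of primes, so they are independent. By \eqref{eq:Vd} and Lemma \ref{lm:psi}, the expectation of the braces is $O(V_d)$ and is at least
\[
V_d\big\{\rho Z-O(\ue^{-s}Z+1)\big\},
\]
with an absolute implied constant. This exceeds $V_d$ once $s$ is large and $\eta$ is small. As $V_d\asymp L^{-2}$ for $d\le z$, \eqref{eq:gsum} completes the proof.
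\end{proof}

\section{Upper bound weights}

We use the decomposition of integers due to Erd\H os \cite{Er52} and Shiu \cite{Sh80}. Matthiesen \cite{Mt12} turned it into a pointwise majorant for the divisor function, and we do the same while keeping the Kloosterman factors.

\begin{proposition}\label{prop:upper}
There is an admissible $C^+\ge0$ with $\E C^+\asymp L^{2(c-1)}$ such that $C(n)\le C^+(n)$ for all positive integers $n\le5X$.
\end{proposition}

\begin{proof}
Define
\[
C^+=\sum_{d\mid P(y,z),\ d\le z^2}K^{2\log X/\log t(d)}g_d^+\Lambda_d^+.
\]
All terms are non-negative. If $d>z$ then $t(d)^{\omega(d)}>z$, so the exponent of $K$ is always at most $2\max(1,\omega(d))/\eta$. Thus $C^+$ is admissible, and involves only indices up to $z^{s+2}$.

Given $n$, multiply its distinct prime factors in $(y,z]$ in increasing order, stopping when the product exceeds $z$ or the primes run out. The resulting $d$ is at most $z^2$. Every other prime factor of $n$ above $y$ exceeds $t(d)$, and there are at most $2\log X/\log t(d)$ of them. So $\Lambda_d^+(n)\ge1$, and the term indexed by $d$ is already at least $C(n)$.

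By \eqref{eq:gsum} and \eqref{eq:Vd}, the terms $d\le z$ contribute $\asymp L^{2(c-1)}$ to $\E C^+$. Consider now the $d>z$ with $z^{1/(j+1)}<P^+(d)\le z^{1/j}$, where $j\ge1$. Put $b=\log(2K^{2/\eta})$ and $\alpha=bj/\log z$. For $p\le z^{1/j}$ we have $p^\alpha\le1+\ue^b\alpha\log p$. Rankin's trick gives
\[
\sum_{\substack{d\mid P(y,z^{1/j}),\ d>z}}\E g_d^+\le z^{-\alpha}\prod_{y<p\le z^{1/j}}(1+p^\alpha\E g_p^+)\ll\ue^{-bj}L^{2c},
\]
uniformly in $j$. Hence the terms $d>z$ contribute
\[
\ll\sum_{j\ge1}K^{2(j+1)/\eta}(j+1)L^{-2}\ue^{-bj}L^{2c}\ll L^{2(c-1)}.\qedhere
\]
\end{proof}

We record two consequences. First, by \eqref{eq:AB},
\begin{equation}\label{eq:mean}
\E A\,\E B\,\E C^\pm\asymp\cM.
\end{equation}
Secondly, for a large enough constant $b_0$ and all positive integers $n\le5X$,
\begin{equation}\label{eq:D}
C^\pm(n)^2\ll D(n):=\sum_{\substack{d\mid(n,P(y,z)),\ d\le z^{2s+4}}}\tau(d)^{b_0}.
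\end{equation}
The function $D$ is admissible, and $\E D\ll L^{O(1)}$.

\section{From the model to the integers}

Fix a smooth function $W$ that is positive on $(1/2,4)$, vanishes elsewhere, and has integral $1$. Whenever $X^\vartheta/4\le H\le X$ and $[x+H/2,x+4H]\subseteq[X/2,4X]$, put
\[
\langle F\rangle_{x,H}=\frac1H\sum_nW\Big(\frac{n-x}H\Big)F(n),\qquad\langle F\rangle=\langle F\rangle_{0,X}.
\]
The estimates in this section are uniform in such $x,H$.

\begin{proposition}\label{prop:transfer}
Suppose that $G(n)$ depends only on $n_y$ and $n\bmod n_y^2$, and that $0\le G(n)\le\tau(n_y)^{O(1)}$. Let $U$ be admissible. Then
\begin{equation}\label{eq:one}
\langle GU\rangle_{x,H}=\E G\,\E U+\cE.
\end{equation}
Moreover, uniformly for $1\le k\le w$,
\begin{equation}\label{eq:two}
\langle G(n)U(n)G(n+k)U(n+k)\rangle=\E[G(n)G(n+k)]\,(\E U)^2+\cE.
\end{equation}
\end{proposition}

The arithmetic input is contained in two lemmas. In both, $Q\le X^\gamma$ is $z$-friable and $b$ is any integer. Exponents written $O(\gamma)$ have absolute implied constants.

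\begin{lemma}\label{lm:pair}
For $0\le i,j\le3$ and $1\le k\le w$,
\[
\langle\one_{n\equiv b\bmod Q}\,\psi_i(n)\psi_j(n+k)\rangle=Q^{-1}\E[\psi_i(n)\psi_j(n+k)]+O(X^{-4\gamma}).
\]
\end{lemma}

\begin{proof}
Write $\psi_i(n)=\sum_{r\mid n}\alpha_r(n/r)$ and $\psi_j(n)=\sum_{r'\mid n}\alpha'_{r'}(n/r')$, with $r,r'\in\cR$. The coefficient $\alpha_r$ is a bounded constant if $i\le2$, and is $\phi_r$ if $i=3$. Since $k<z$, the conditions $r\mid n$ and $r'\mid n+k$ force $(r,r')=1$, both in $\Z$ and in $\widehat\Z$. Also $(Q,rr')=1$. So the three congruences say that $n=n_0+Qrr't$.

The product of the two coefficients is a periodic function of $t$. Its period $q^*$ is the product of those among $r,r'$ that come from $\psi_3$. By \eqref{eq:phi} and the Chinese remainder theorem, its Fourier coefficient at a fraction of exact denominator $d\mid q^*$ is $O(d^{-1/2})$.

Apply Poisson summation in $t$. The zero frequencies add up to the main term. Since $\sum_{m\ne0}|\widehat W(m\lambda)|\ll1/\lambda$ for $\lambda>0$, the other frequencies contribute $O(\sqrt{q^*}/X)$ for each pair $r,r'$. Unless both $i$ and $j$ lie in $\{1,2\}$, the total error is
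\[
\ll X^{-1}X^{1/2+\gamma}Y^{3/2}\ll X^{-4\gamma},
\]
because $\beta<1/3$ and $\gamma$ is small.

Now let $i,j\in\{1,2\}$. The error is
\[
\sum_{(r,r')=1}\frac{\alpha_r\alpha'_{r'}}{Qrr'}\sum_{m\ne0}\widehat W\Big(\frac{mX}{Qrr'}\Big)\ue\Big(\frac{mb\overline{rr'}}Q-\frac{mk\overline{Qr}}{r'}\Big).
\]
The terms $|m|>X^{4\gamma}$ contribute $O(X^{-1})$. Fix one of the remaining $m$, the class of $r$ modulo $Q$, and dyadic ranges $r\sim R$, $r'\sim R'$. We have
\[
\frac1{Qrr'}\widehat W\Big(\frac{mX}{Qrr'}\Big)=\frac1X\int_{v\asymp X/(QRR')}W\Big(\frac{Qrr'v}X\Big)\ue(-mv)\,\ud v.
\]
Mellin inversion of $W$ now separates $r$ from $r'$, with total mass $O(1/(QRR'))$. Apply Lemma \ref{lm:DFI} to the variables $Qr$ and $r'$, with numerator $-mk$. As $R,R'=X^{1/2+O(\gamma)}$, the total error is
\[
\ll X^{-\frac12+\frac38+\frac{11}{96}+O(\gamma)}=X^{-\frac1{96}+O(\gamma)}\ll X^{-4\gamma}.\qedhere
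\]
\end{proof}

\begin{lemma}\label{lm:single}
For $0\le i\le3$,
\[
\langle\one_{n\equiv b\bmod Q}\,\psi_i(n)\rangle_{x,H}=Q^{-1}\E\psi_i+O(X^{-4\gamma}).
\]
\end{lemma}

\begin{proof}
For $i=0,3$, the completion argument above gives the error $O(Y^{3/2}/H)$. This suffices since $3\beta/2<\vartheta$.

Let $i\in\{1,2\}$. Since $1/2-\vartheta<1/20$ and $\gamma$ is small, Poisson summation gives the error
\[
\int W(v)\sum_{1\le|m|\le X^{1/20}}\sum_r\frac{\alpha_r}{Qr}\ue\Big(\frac{mb\overline r}Q-\frac{m(x+Hv)}{Qr}\Big)\ud v+O(X^{-1}).
\]
Expand $\ue(mb\overline r/Q)$ in Dirichlet characters $\chi$ modulo $Q$, split dyadically, and remove $1/r$ by partial summation. It is then enough to prove
\begin{equation}\label{eq:monomial}
\sum_{m\sim M}\Big|\sum_{r\in\mathcal I}g(r)\chi(r)\ue\Big(\frac{mx'}r\Big)\Big|\ll NX^{-\frac1{240}+O(\gamma)}.
\end{equation}
Here $M\le X^{1/20}$, $N=X^{1/2+O(\gamma)}$, $x'\asymp X/Q$, and $\mathcal I\subseteq[N,2N)$ is an interval. The function $g$ is the indicator of the $Y$-friable elements of $\cR$ if $i=1$, and of $\cR$ if $i=2$. The phase has size $F\asymp Mx'/N=MNX^{O(\gamma)}$.

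Let $d>N^{1/3}$ be $N^{2/3}$-friable. Multiplying its prime factors in decreasing order gives a unique factorization $d=d_1d_2$ with
\[
d_1/P^-(d_1)\le N^{1/3}<d_1,\qquad P^+(d_2)\le P^-(d_1).
\]
We have $d_1\le N^{2/3}$, since either $d_1$ is prime or all its prime factors are at most $N^{1/3}$. For $i=1$, apply this to $d=r$, noting that $Y\le N^{2/3}$. For $i=2$, write $g(r)=\sum_{d\ell=r,\ d\mid P(1,z)}\mu(d)$, and apply it to the terms with $d>N^{1/3}$. In that case $P^+(d_2)<P^-(d_1)$, and we merge $d_2$ with $\ell$.

Split the two resulting variables dyadically. Perron's formula removes the condition on $P^+(d_2)$ and the condition $r\in\mathcal I$, at the cost of a power of $\log X$. We are left with bilinear sums over $r=r_1r_2$, with divisor-bounded coefficients and $r_1\sim N_1$, $r_2\sim N_2$. After relabelling, $N_1N_2\asymp N$ and $N^{1/3}\ll N_1\le N_2$. By Lemma \ref{lm:RS}, they contribute
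\[
\ll MNX^{O(\gamma)}\big(N_2^{-1/4}+(MN_1)^{-1/4}\big)\ll NX^{O(\gamma)}\big(MX^{-\frac1{16}}+M^{\frac34}X^{-\frac1{24}}\big),
\]
which is within \eqref{eq:monomial}.

There remain the terms $d\le N^{1/3}$ for $i=2$. Split $\ell$ into classes modulo $Q$. Van der Corput's second derivative test bounds the sum over $\ell$ by $X^{O(\gamma)}(F^{1/2}+Nd^{-1}F^{-1/2})$. These terms contribute $\ll NM^{3/2}X^{-1/12+O(\gamma)}\ll NX^{-1/120+O(\gamma)}$. This proves \eqref{eq:monomial}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Rankin's trick gives
\begin{equation}\label{eq:ny}
\Pb(n_y>z)\le z^{-1/\log y}\,\E n_y^{1/\log y}\ll\ue^{-\eta L^2}=\cE.
\end{equation}
Let $m$ run over the $y$-friable integers up to $z$. Choose $G_m$ periodic modulo $m^2$, with $0\le G_m\le\tau(m)^{O(1)}$, such that $G_m(n)=G(n)$ when $n_y=m$. Let $\Lambda^-$ be the lower bound sieve of level $z=y^{\eta L^2}$ for the primes up to $y$. Put
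\[
\widetilde G(n)=\sum_{m\mid n}G_m(n)\Lambda^-(n/m),\qquad\Delta(n)=1-\sum_{m\mid n}\Lambda^-(n/m).
\]
Then
\[
\Delta(n)=\one_{n_y>z}+\sum_{m\mid n}\big(\one_{n_y=m}-\Lambda^-(n/m)\big)
\]
is a sum of non-negative terms. Hence
\[
0\le G-\widetilde G\le\tau(n_y)^{O(1)}\Delta,\qquad 0\le\Delta\ll\tau(n_y)^2.
\]
By \eqref{eq:ny} and Lemma \ref{lm:sieve}, $\E\Delta$ is negligible. Counting multiples shows that the average of $\Delta$, or of any translate of it, is $\E\Delta+O(z^2/H)$. By Cauchy's inequality and the bounds for divisor moments, we may therefore replace $G$ by $\widetilde G$ in all the averages and expectations concerned, with negligible error.

Now expand $\widetilde G(n)U(n)\widetilde G(n+k)U(n+k)$. It is a sum of $O(z^{4s+12})=O(X^\gamma)$ terms $u(n)\psi_i(n)\psi_j(n+k)$. In each term $u\ll X^\gamma$, and $u$ is periodic modulo a $z$-friable integer $Q\le z^{8s+22}\le X^\gamma$. In the model, $u(n)$ is independent of $\psi_i(n)\psi_j(n+k)$. Applying Lemma \ref{lm:pair} in each class modulo $Q$, we see that the average of the whole expression equals its expectation, up to $O(X^{-\gamma})$.

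Since $G$ and $U$ depend on disjoint sets of primes, the left side of \eqref{eq:two} is thus
\[
\E[G(n)G(n+k)]\,\E[U(n)U(n+k)]+\cE.
\]
Lemma \ref{lm:decouple} gives \eqref{eq:two}. The same expansion of $\widetilde GU$, with Lemma \ref{lm:single}, gives \eqref{eq:one}.
\end{proof}

\section{Proofs of the theorems}

\subsection{The variance}
Put $h_0=\lceil(\log X)^{\delta+1}\rceil$, and assume for now that $h\le h_0$. Let
\[
T_\pm=h\cM\exp(\pm L^{1/4}).
\]
Then $\log T_\pm-\nu c'L=\log h-\delta L\pm L^{1/4}$, so Lemma \ref{lm:CLT} gives
\begin{equation}\label{eq:Phi}
\E[B\one_{B\le T_\pm}]=(\Phi(\xi)+o(1))\E B.
\end{equation}
Define
\[
G=AB\one_{B\le T_-}\one_{n_y\le z},\qquad F^\pm=GC^\pm,\qquad\mu^\pm=\E A\,\E[B\one_{B\le T_-}]\,\E C^\pm.
\]

\begin{proposition}\label{prop:variance}
Uniformly for $(\log X)^{\delta/2}\le h\le h_0$,
\[
\sum_{X\le x\le3X}\Big(\frac1h\sum_{x<n\le x+h}F^\pm(n)-\mu^\pm\Big)^2=o(X\cM^2).
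\]
\end{proposition}

\begin{proof}
We omit the signs. In expectations, the factor $\one_{n_y\le z}$ may be removed with negligible error, by \eqref{eq:ny} and Cauchy's inequality. Apply Proposition \ref{prop:transfer}, and then Lemma \ref{lm:decouple} with $U=B\one_{B\le T_-}$. For $1\le k\le h$ this gives
\[
\langle F\rangle=\mu+\cE,\qquad\langle F(n)F(n+k)\rangle=\frac{\E[A(n)A(n+k)]}{(\E A)^2}\mu^2+\cE.
\]
For the diagonal, \eqref{eq:D}, \eqref{eq:one} and \eqref{eq:AB} give
\[
\langle F^2\rangle\ll T_-\langle A^2BD\rangle\ll T_-\cM L^{O(1)}=o(h\cM^2).
\]
Insert the weight $W(x/X)$ and expand the square. Translating the variable by at most $h$ changes each average by $O(X^{-1/2})$. So the sum in the proposition, divided by $X$, is
\[
\ll\frac{\langle F^2\rangle}h+\frac{\mu^2}{h^2}\sum_{\substack{1\le i,j\le h\\i\ne j}}\frac{\E[A(n+i)A(n+j)]}{(\E A)^2}-\mu^2+\cE.
\]
By Lemma \ref{lm:small}, the double sum is at most $(1+o(1))h^2$. Since $\mu\ll\cM$ by \eqref{eq:mean}, the result follows.
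\end{proof}

\subsection{Almost all intervals}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
Suppose first that $h\le h_0$. For a function $F$, write
\[
F[x]=\frac1{h\cM}\sum_{x<n\le x+h}F(n).
\]
Call a function of $x$ \emph{small} if the mean of its absolute value over $X\le x\le3X$ is $o(1)$. A small function is $o(1)$ for almost all $x$. If $F\ge0$ and $\langle F\rangle=o(\cM)$, then $F[x]$ is small.

Write $|\kl(a,n)|^\nu=F^\flat(n)+F^\sharp(n)$, where $F^\flat=ABC\one_{B\le T_+}$ and $F^\sharp=ABC\one_{B>T_+}$. We claim that, for some positive constants $\kappa_1,\kappa_2$ and some small $E(x)$,
\begin{equation}\label{eq:claim}
\kappa_1\Phi(\xi)-E(x)\le F^\flat[x]\le\kappa_2\Phi(\xi)+E(x)\qquad(X\le x\le3X).
\end{equation}

If $h<(\log X)^{\delta/2}$, then $\Phi(\xi)=o(1)$. By Proposition \ref{prop:upper}, \eqref{eq:one}, \eqref{eq:mean} and \eqref{eq:Phi}, we have $\langle F^\flat\rangle=o(\cM)$, and \eqref{eq:claim} follows. Otherwise, Propositions \ref{prop:lower} and \ref{prop:upper} give, on the integers in $[X/4,5X]$,
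\[
F^-\le F^\flat\le F^++AB\big(\one_{T_-<B\le T_+}+\one_{n_y>z}\big)C^+.
\]
The last term has average $o(\cM)$, by \eqref{eq:one}, \eqref{eq:ny} and \eqref{eq:Phi}. By Proposition \ref{prop:variance}, $F^\pm[x]-\mu^\pm/\cM$ is small. Now \eqref{eq:mean} and \eqref{eq:Phi} prove \eqref{eq:claim}.

Next, \eqref{eq:one} and \eqref{eq:AB} give
\[
\langle\one_{B>T_+}\rangle\le\frac{\langle B\rangle}{T_+}\ll\frac{\cM L^{O(1)}}{T_+}=o\Big(\frac1h\Big).
\]
Each integer lies in at most $h$ of the intervals $(x,x+h]$. Hence $F^\sharp[x]=0$ for almost all $x$, and Theorem \ref{thm:general} follows for $h\le h_0$.

For $h\ge h_0$ we have $\Phi(\xi)=1-o(1)$. When $h=h_0$, Proposition \ref{prop:upper}, \eqref{eq:one} and \eqref{eq:Phi} thus show that $F^\sharp[x]$ is small. Therefore
\[
\kappa_1-E_0(x)\le\frac{\fS_\nu(x,h_0)}{h_0\cM}\le\kappa_2+E_0(x)\qquad(X\le x\le3X)
\]
with $E_0$ small. Let $h_0<h\le X$, $m=\lfloor h/h_0\rfloor$ and $x\in[X,2X]$. Then
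\[
\sum_{i=0}^{m-1}\fS_\nu(x+ih_0,h_0)\le\fS_\nu(x,h)\le\sum_{i=0}^m\fS_\nu(x+ih_0,h_0).
\]
The function $m^{-1}\sum_{i=0}^m|E_0(x+ih_0)|$ has mean $o(1)$ on $[X,2X]$. So Theorem \ref{thm:general} holds for all $h$, after replacing $\kappa_1,\kappa_2$ by $\kappa_1/2,2\kappa_2$.

Theorem \ref{thm:main} is the case $a=\nu=1$: we have $\xi\ge0$ in its first range, and $\xi\to-\infty$ in its second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Let $m(x)$ be the maximum, and fix $0<\sigma_1<\sigma$. By Theorem \ref{thm:general}, for almost all $x$,
\[
\fS_\sigma(x,h)\asymp h(\log X)^{c(\sigma)-1}\asymp(\log X)^{\sigma c'(\sigma)},\qquad\fS_{\sigma_1}(x,h)\asymp h(\log X)^{c(\sigma_1)-1}.
\]
The inequalities $m(x)^\sigma\le\fS_\sigma(x,h)\le m(x)^{\sigma-\sigma_1}\fS_{\sigma_1}(x,h)$ give
\[
(\log X)^{\frac{c(\sigma)-c(\sigma_1)}{\sigma-\sigma_1}}\ll m(x)\ll(\log X)^{c'(\sigma)}.
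\]
Letting $\sigma_1\to\sigma$ proves the first assertion. The second follows from
\[
m(x)^\nu\le\fS_\nu(x,h)\le m(x)^{\nu-\sigma}\fS_\sigma(x,h).\qedhere
\]
\end{proof}

\subsection{All intervals}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $\vartheta<1/2$. By Propositions \ref{prop:lower} and \ref{prop:upper},
\[
\langle AB\one_{n_y\le z}C^-\rangle_{X,h/4}\ll\frac{\fS_\nu(X,h)}h\ll\langle ABC^+\rangle_{X-h/2,h/2}.
\]
Both averages are $\asymp\cM$, by \eqref{eq:one}, \eqref{eq:ny} and \eqref{eq:mean}.
\end{proof}

\section{Comments}

\subsection{Squarefree moduli}
All the results remain true when $n$ is restricted to squarefree integers. One sets $f_p(n)=0$ when $p^2\mid n$. This does not affect \eqref{eq:local}, and the proofs are unchanged.

\subsection{What remains open}
One expects Theorem \ref{thm:general} to hold with $\kappa_1=\kappa_2$, which for $a=\nu=1$ should be the constant proposed in \cite[\S6.3]{Xi26}. Our method does not give this. For a modulus $mp$ with $p>X^{2/3}$, the variable $m$ in $\kl(a\overline m^2,p)$ runs over a range of length $O(\sqrt p)$, where completion gives no equidistribution. The minorant discards these moduli and the majorant treats them by Weil's bound.

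The threshold in Theorem \ref{thm:general} is optimal, but the exponent in Theorem \ref{thm:all} presumably is not. We expect every $\vartheta>0$ to be allowed. Our value arises from the inequalities $1/(2\sqrt\ue)<\beta<2\vartheta/3$. The first is needed for the minorant to have positive mean, and the second for completion.

\end{document}
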